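\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\G}{\Gamma}
\newcommand{\CB}{{\cal B}}
\newcommand{\CC}{{\cal C}}
\newcommand{\CD}{{\cal D}}
\newcommand{\CP}{{\cal P}}
\newcommand{\Sm}{\Sigma_{\max}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}

\title{The maximal entropy of the D0-D6 system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We determine the largest horizon entropy of an attractor flow tree in the STU model, for every total charge and all asymptotic moduli. It is found by maximizing the quartic invariant over an interval of $3\times3$ Hermitian matrices. The maximum is reached by one black hole and at most two 1/2 BPS particles, and is approached by regular solutions without closed timelike curves. Every regular two-centered solution obeys the same bound. For D0-D6 charge, solutions with large horizons exist throughout the interior of the region where the two branes bind, and the bound implies $S<c_*\pi M^2$ with optimal constant $c_*\approx0.344$. The results extend to the symmetric ${\cal N}=2$ supergravities of rank three.
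\end{abstract}

\tableofcontents

\section{Introduction}

The charge of a BPS state in four dimensional ${\cal N}=2$ supergravity can be shared among several centers, and the allowed splits depend on the moduli at infinity \cite{Denef,BD}. They are usually organized by attractor flow trees \cite{DGR,DM}. A split can have more entropy than the single black hole of the same charge \cite{BD}, even parametrically more, a phenomenon known as the entropy enigma \cite{DM}. Given the total charge and the moduli, which split has the most entropy, and how much does it have?

The question is especially clean when the quartic invariant $\Delta$ is negative, since no single BPS black hole exists. In the STU model all such charges are dual to the D0-D6 system, which binds for large enough $B$-field \cite{Witten}. Castro and Sim\'on \cite{CS} studied its two-centered splits. They restricted attention to constituents with $\Delta=0$, and set aside those with $\Delta>0$ as entropically disfavored. All solutions on their list therefore have zero horizon area. The examples of \cite{DM} show that large black holes can appear at some points of moduli space. Here we allow all constituents and solve the maximization problem at every point.

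The closest earlier work concerns $AdS_3$ decoupling limits with quantized D6 charge. The most entropic configuration found by de Boer {\it et al.} \cite{dB} is one black hole plus one center of zero entropy. Bena {\it et al.} \cite{Moult} proposed testing a split by the second variation of its entropy under exchange of charge. They could not rule out maxima with two horizons, and limited their search to one black hole plus one smooth center. We use their test, but in asymptotically flat space and with continuous charges, as is appropriate for large charge at fixed moduli.

Let $\CC(\G)$ be the $3\times3$ Hermitian matrix \eqref{C}. It has the mass $M$ on the diagonal and the three matter charges off the diagonal. We prove the following.
\begin{itemize}
\item[1.] Flow trees of total charge $\G$ exist exactly when $\CC(\G)\geq0$. Their largest entropy, over all numbers and types of constituents, is
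\begin{equation}\label{main}
S_{\max}=\pi\Sm\,,\qquad \Sm^2=\max\big\{\Delta(X):\ 0\leq\CC(X)\leq\CC(\G)\big\}\,.
\end{equation}
Every regular two-centered solution has entropy at most $S_{\max}$.
\item[2.] If $\CC(\G)>0$, the maximum is reached by one black hole and at most two 1/2 BPS particles. It is approached by regular solutions with at most three centers and no closed timelike curves (CTCs).
\item[3.] A single black hole is dominant if and only if the emission of an infinitesimal aligned 1/2 BPS particle never raises its entropy to first order.
\item[4.] D0-D6 charge is carried by regular two-centered solutions with large horizons at every interior point of the region where the branes bind. Any charge with $\Delta<0$ has $S_{\max}<c_*\pi M^2$, where $c_*\approx0.344$ is given in \eqref{cstar}. This constant is optimal already for two centers.
\end{itemize}
The condition $\CC\geq0$ is a by-product. It plays the role that the Bogomolov-Gieseker type inequality plays on abelian threefolds \cite{MP,BMS}. For three or more centers, our upper bound is a statement about flow trees. Their correspondence with general solutions is the split attractor flow conjecture \cite{DM}, which we neither use nor prove.

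The argument has two steps. We first maximize the entropy over splits whose central charges are aligned at one point of moduli space. We then show that this maximum cannot increase along an attractor flow, so that nothing is gained by splitting further down a tree.

Section 2 sets up the model and the matrix $\CC$. Section 3 solves the problem at fixed moduli. Section 4 treats flow trees and constructs the regular solutions. Section 5 specializes to D0-D6, and section 6 extends the results to other symmetric models. Some triangle identities are derived in an appendix.

\section{BPS states in the STU model}

\subsection{Black holes and multi-centered solutions}

We follow the conventions of \cite{CS} and set $G_N=1$. Charges $\G=(p^0,p^A;q_A,q_0)$ are real, and the moduli are $z^A=B^A+iJ^A$ with $J^A>0$. Throughout, $(A,B,C)$ is a cyclic permutation of $(1,2,3)$. We have $e^{-K}=8J^1J^2J^3$ and
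\begin{align}
\langle\G,\G'\rangle&=-p^0q'_0+p^Aq'_A-q_Ap'^A+q_0p'^0\,,\nonumber\\
Z(\G)&=e^{K/2}\Big[p^0z^1z^2z^3-\sum_Ap^Az^Bz^C+\sum_Aq_Az^A-q_0\Big]\,,\label{Z}\\
\Delta(\G)&=-\Big(\sum_Ap^Aq_A-p^0q_0\Big)^2+4\sum_Ap^Bq_Bp^Cq_C-4p^0q_1q_2q_3-4q_0p^1p^2p^3\,.\nonumber
\end{align}
The duality group is ${\rm SL}(2,\mathbb R)^3$. As in \cite{CS}, we call the dual images of a pure D0 charge 1/2 BPS. The dependence of $\Delta$ on $q_0$ shows that, for such a charge $\gamma$ and any $Y$,
\begin{equation}\label{quad}
\Delta(Y+m\gamma)=\Delta(Y)+m\,d\Delta_Y(\gamma)-m^2\langle\gamma,Y\rangle^2\,.
\end{equation}

Let $\Omega(w)=(1,w^A;w^Bw^C,w^1w^2w^3)$. The charges of large BPS black holes are
\begin{equation}\label{att}
\G=2e^{K(w)/2}\,\im\big(\bar\zeta\,\Omega(w)\big)\,,\qquad \zeta\in\mathbb C^*\,,\quad \im w^A>0\,.
\end{equation}
They form a set $\CD$ with global coordinates $(\zeta,w)$. It is one connected component of $\{\Delta>0\}$, and a single orbit of dualities and positive rescalings \cite{BD,BFGM}. The attractor point is $w$, and the entropy is $\pi\Sigma$ with $\Sigma=\sqrt\Delta=|\zeta|^2$. The central charge of \eqref{att} at a point $z$ is
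\begin{equation}\label{Zzeta}
Z=ie^{(K(z)+K(w))/2}\Big[\zeta\prod_A(z^A-\bar w^A)-\bar\zeta\prod_A(z^A-w^A)\Big]\,.
\end{equation}
Since $|z^A-w^A|<|z^A-\bar w^A|$, the map $\zeta\mapsto Z$ is a real linear bijection. In particular $Z$ never vanishes on $\CD$.

The multi-centered solutions \cite{Denef,BD} are
\begin{gather}
ds^2=-\frac{(dt+\omega)^2}{\Sigma(H)}+\Sigma(H)\,d\vec x^{\,2}\,,\qquad H=h+\sum_i\frac{\G_i}{r_i}\,,\qquad \star d\omega=\langle dH,H\rangle\,,\nonumber\\
\sum_{j\neq i}\frac{\langle\G_i,\G_j\rangle}{r_{ij}}=\langle h,\G_i\rangle\,.\label{int}
\end{gather}
Here $r_i=|\vec x-\vec x_i|$ and $r_{ij}=|\vec x_i-\vec x_j|$. The vector $h$ is \eqref{att} with $w=z_\infty$ and $\zeta=e^{i\alpha}$, where $\alpha$ is the phase of the total central charge. A solution is {\it regular} if $H\in\CD$ away from the centers. It has no CTCs if also $|\omega|<\Sigma(H)$. Its entropy is $\pi\sum_i\Sigma(\G_i)$.

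\subsection{Aligned charges}\label{sec:aligned}

Any $h\in\CD$ determines moduli $z$ and a phase $\alpha$, and we normalize $\Sigma(h)=1$. Let $Z_A$ be \eqref{Z} with $z^A$ replaced by $\bar z^A$ inside the bracket. We use $\xi_0=e^{-i\alpha}Z$ and $\xi_A=e^{-i\alpha/3}Z_A$ as coordinates on the space of charges. In these variables (see {\it e.g.} \cite{KK,BFGM}),
\begin{align}
\langle\G,\G'\rangle&=2\,\im\Big(\bar\xi_0\xi_0'-\sum_A\bar\xi_A\xi_A'\Big)\,,\label{pair}\\
\Delta&=\Big(|\xi_0|^2-\sum_A|\xi_A|^2\Big)^2-4\sum_A|\xi_B\xi_C|^2+8\,\re(\bar\xi_0\xi_1\xi_2\xi_3)\,,\label{Dxi}
\end{align}
and $h=(1;0,0,0)$. The dualities fixing $z$ multiply $\xi_A$ by $e^{i\theta_A}$ and $\xi_0$ by $e^{i(\theta_1+\theta_2+\theta_3)}$. The 1/2 BPS charges are
\begin{equation}\label{half}
\gamma=m\,\big(e^{i(\theta_1+\theta_2+\theta_3)};e^{i\theta_1},e^{i\theta_2},e^{i\theta_3}\big)\,,\qquad m>0\,.
\end{equation}

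The Freudenthal dual $\tilde X$ of $X\in\CD$ is obtained by $\zeta\to i\zeta$ \cite{BDDR,FMY}. Choosing $z$ to be the attractor point of $X$, we get $\Sigma=|\xi_0|^2-\sum|\xi_A|^2+O(\xi_A^3)$ near both $X$ and $\tilde X$. Hence
\begin{equation}\label{F}
d\Sigma_X(Y)=\langle Y,\tilde X\rangle\,,\qquad \tilde{\tilde X}=-X\,,\qquad \Sigma(\tilde X)=\Sigma(X)\,,\qquad {\rm Hess}\,\Sigma|_{\tilde X}={\rm Hess}\,\Sigma|_X\,.
\end{equation}

Let $V_h$ be the hyperplane $\langle h,\G\rangle=2\,\im\xi_0=0$, and write $M=\xi_0$ on it. A charge in $V_h$ is {\it aligned} if $M>0$. For $\G\in V_h$ define
\begin{equation}\label{C}
\CC(\G)=\begin{pmatrix}M&\xi_3&\bar\xi_2\\ \bar\xi_3&M&\xi_1\\ \xi_2&\bar\xi_1&M\end{pmatrix}\,.
\end{equation}
This identifies $V_h$ with the Hermitian matrices of constant diagonal. It is understood in \eqref{main} that $X\in V_h$. Another choice of cube root of $e^{i\alpha}$ conjugates $\CC$ by a diagonal unitary matrix. Differentiating \eqref{Dxi} gives
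\begin{equation}\label{det}
d\Delta_\G(h)=\partial_M\Delta=4\det\CC(\G)\,.
\end{equation}
We denote by $\CP$ the cone $\{\CC\geq0\}$, and by $\CB$ the set of aligned charges in $\CD$.

\paragraph{Sums of particles.} By \eqref{half}, the aligned 1/2 BPS charges are the elements of $\CP$ of rank one. Suppose $\CC\geq0$ has rank $r\geq2$. The Hermitian matrices supported on its range form a space of dimension $r^2>3$, so a nonzero one has zero diagonal. Moving along it in both directions until the rank drops, we write $\CC$ as a sum of two elements of $\CP$ of lower rank. This argument is standard for correlation matrices \cite{LT}. Thus $\CP$ consists exactly of the sums of aligned 1/2 BPS charges, and two summands suffice in rank two.

\paragraph{Black holes.} By \eqref{Zzeta}, $\CB$ is parametrized by $(M,w)$, so it is connected. The same formula shows that $Z(\tilde X)/Z(X)$ is never real. Hence $4\det\CC(X)=2\Sigma\langle h,\tilde X\rangle$ does not vanish on $\CB$. Since $h\in\CB$, it follows that $\CC>0$ on $\CB$.

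Conversely, let $X\in\CP$ have $\Delta>0$. By \eqref{det}, $\Delta(X+th)$ is non-decreasing for $t\geq0$. The ray $X+th$ therefore stays in one component of $\{\Delta>0\}$, and large $t$ shows that this component is $\CD$. We conclude that
\begin{equation}\label{B}
\CB=\{X\in\CP:\Delta(X)>0\}\,,\qquad X+th\in\CB\quad\text{for }X\in\CB,\ t\geq0\,.
\end{equation}
Any charge in $\CD$ can be rotated into $\CB$ by a duality fixing $z$. Taking limits, the aligned charges in the closure $\overline\CD$ lie in $\CP$, and $|\xi_A|\leq|\xi_0|$ on $\overline\CD$.

\subsection{Flow trees}\label{sec:trees}

The attractor flow of $\G$ is the line $h_\tau=h+\tau\G$. If $\G$ is aligned with $h$, a {\it flow tree} for $(\G,h)$ is defined recursively as one of the following.
\begin{itemize}
\item[1.] A leaf, with $\G\in\overline\CD$.
\item[2.] A segment $h_\tau\in\CD$, $0\leq\tau\leq\tau_*$, together with a finite split $\G=\sum_j\G_j$ into charges aligned with $h_{\tau_*}$, and a flow tree for each $(\G_j,h_{\tau_*})$.
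\end{itemize}
Trees are finite, and their entropy is the sum of $\pi\Sigma$ over the leaves. We allow $\tau_*=0$ and mutually local constituents, which can only strengthen an upper bound.

Every regular two-centered solution contains such a tree \cite{Denef}. Let $R=r_{12}$ and $h_*=h+\G/R$. At points with $r_1=r_2\geq R$, the function $H$ sweeps out the segment from $h$ to $h_*$. At points with $r_2=R\geq r_1$, it sweeps out the ray $h_*+\tau\G_1$, $\tau\geq0$. Hence $\G_1\in\overline\CD$, and \eqref{int} says that $\G_1\in V_{h_*}$. Its mass at $h_*$ is not zero, because $|\xi_A|\leq|\xi_0|$. It is not negative, because $Z$ would then vanish at a point of the ray. The same holds for $\G_2$.

\section{The dominant split at fixed moduli}

In this section $h$ is fixed and $\G\in\CP$. The set in \eqref{main} is compact and contains $X=0$, so $\Sm(\G)$ is well defined. By \eqref{B}, $\Sm(\G)>0$ exactly when $\CC(\G)>0$. On $\CP$ we put $\Sigma=0$ wherever $\Delta\leq0$.

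\subsection{Only one horizon}\label{sec:one}

Fix $N$, and maximize $\sum_i\Sigma(X_i)$ over the compact set of splits $\G=X_1+\dots+X_N+P$ with all terms in $\CP$. Suppose that a maximizer contains two black holes $X_1,X_2\in\CB$, and write $\Sigma_i=\Sigma(X_i)$.

Since $\CB$ is open in $V_h$, the two can exchange any small charge in $V_h$. By \eqref{F}, stationarity means
\begin{equation}
\tilde X_2=\tilde X_1+\nu h
\end{equation}
for some real $\nu$. If $\nu=0$ then $X_1=X_2$, and merging the two doubles their total entropy. So $\nu\neq0$.

Consider the monic quartic $f(t)=\Delta(\tilde X_1+th)$. It satisfies $f(0)=\Sigma_1^2$ and $f(\nu)=\Sigma_2^2$. Both points are critical, since $d\Sigma_{\tilde X_i}(h)=-\langle h,X_i\rangle=0$. Thus $f'(t)=4t(t-\nu)(t-\nu')$ for some $\nu'$. Setting $a_1=f''(0)$ and $a_2=f''(\nu)$, we find
\begin{equation}\label{a12}
a_1+a_2=4\nu^2\,,\qquad \Sigma_2^2-\Sigma_1^2=\frac{\nu^2}{12}(a_1-a_2)\,.
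\end{equation}
Now exchange charge along $h$ itself. The equality of Hessians in \eqref{F} gives
\begin{align}
&\frac{d^2}{dt^2}\Big[\Sigma(X_1+th)+\Sigma(X_2-th)\Big]_{t=0}=\frac{a_1}{2\Sigma_1}+\frac{a_2}{2\Sigma_2}\nonumber\\
&\qquad=\frac{a_1+a_2}{4}\Big(\frac1{\Sigma_1}+\frac1{\Sigma_2}\Big)+\frac{a_1-a_2}{4}\Big(\frac1{\Sigma_1}-\frac1{\Sigma_2}\Big)\,.
\end{align}
By \eqref{a12} the first term is positive and the second is non-negative. This contradicts maximality.

A maximizer therefore has at most one black hole, and the maximum equals $\Sm(\G)$ for every $N$. Applying this to the optimal splits of several charges $\G_j\in\CP$, we obtain
\begin{equation}\label{super}
\sum_j\Sm(\G_j)\leq\Sm\Big(\sum_j\G_j\Big)\,.
\end{equation}

\subsection{At most two particles}\label{sec:two}

Assume $\CC(\G)>0$. Let $X\in\CB$ be a maximizer in \eqref{main}, and put $P=\G-X$ and $\ell=d\Sigma_X$. We may move a small element of $\CP$ from $X$ to $P$, or a fraction of $P$ back to $X$. Hence
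\begin{equation}\label{kkt}
\ell\geq0\ \text{ on }\CP\,,\qquad \ell(P)=0\,.
\end{equation}
Since $\ell(X)=2\Sigma(X)>0$, the charge $P$ lies on the boundary of $\CP$. It has rank at most two, so it is a sum of at most two 1/2 BPS charges.

Any such summand $\gamma$ minimizes $\ell$ among aligned 1/2 BPS charges. The constraint $\langle h,\gamma\rangle=0$ is nondegenerate on the cone \eqref{half}, so there is a Lagrange multiplier $\nu_\gamma$ with
\begin{equation}\label{lag}
\ell(\delta\gamma)=\nu_\gamma\langle h,\delta\gamma\rangle
\end{equation}
for all $\delta\gamma$ tangent to that cone at $\gamma$. We will need the signs of these multipliers.

\paragraph{The frame of one particle.} Use a duality to make $\gamma$ a pure D0 charge with $q_0=-m<0$. Then $\alpha=0$. The dualities $z^A\to a_Az^A+b_A$ preserve this form, and we use them to move the attractor point of $X$ to $(i,i,i)$. The condition $\ell(\gamma)=\langle\gamma,\tilde X\rangle=0$ says that $\tilde X$ has no D6 charge. So $X$ is proportional to $\re\Omega(i,i,i)$:
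\begin{equation}\label{nf}
X=(-n,\vec0;n,n,n,0)\,,\qquad \Sigma(X)=2n^2\,,\qquad n\neq0\,.
\end{equation}
The tangent space at $\gamma$ is spanned by the D0 and D2 charges. On it,
\begin{equation*}
\ell(\delta\gamma)=n\sum_A\delta q_A\,,\qquad \langle h,\delta\gamma\rangle=2e^{K/2}\sum_AJ^A\delta q_A\,.
\end{equation*}
Thus \eqref{lag} forces all $J^A$ to have a common value $J$, and $\nu_\gamma=n/(2e^{K/2}J)$. As $\langle\gamma,X\rangle=mn$, we get
\begin{equation}\label{sign1}
\nu_\gamma\langle\gamma,X\rangle>0\,.
\end{equation}
The imaginary and real parts of $Z(X)$ give
\begin{equation}\label{ms}
\sum_AB^BB^C=J^2+3\,,\qquad M(X)=\frac{|nL|}{\sqrt{8J^3}}\,,\qquad L\equiv(J^2+1)\sum_AB^A-B^1B^2B^3\,.
\end{equation}

\paragraph{Two particles.} Suppose $P$ has rank two, with kernel spanned by $v\in\mathbb C^3$. Near $P$ the boundary of $\CP$ is the smooth hypersurface on which the lowest eigenvalue vanishes. After rescaling $v$, \eqref{kkt} therefore gives $\ell=v^\dagger\CC v$ on $V_h$. A duality fixing $h$ makes all $v_A\geq0$. Put
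\begin{equation*}
\mu=\sum_Av_A^2\,,\qquad T=4\sum_Av_B^2v_C^2-\mu^2\,.
\end{equation*}
A summand of $P$ has $\CC=m\,uu^\dagger$ with $|u_A|=1$ and $\sum v_Au_A=0$. So the $v_A$ are the sides of a triangle, possibly degenerate, and its area is $\sqrt T/4$.

By \eqref{pair} and \eqref{F}, $\tilde X=(t+i\mu/2\,;\,-iv_Bv_C)$ for some real $t$. Equation \eqref{Dxi} then gives
\begin{equation*}
\Delta(\tilde X)=(t^2-T/4)^2\,.
\end{equation*}
As in section \ref{sec:one}, this must be positive and stationary in $t$. Hence $t=0$, $T>0$ and $\Sigma(X)=T/4$.

Let $\varphi_A$ be the angle opposite to $v_A$. The two orientations of the triangle give the only two possible summands:
\begin{equation}\label{gpm}
P=m_+\gamma_++m_-\gamma_-\,,\qquad \gamma_\pm=\big(1;e^{\pm i(\pi-\varphi_A)}\big)\,,\qquad m_\pm>0\,.
\end{equation}
Because $t=0$, we have $\ell=\mu\,\re\xi_0+2\sum_Av_Bv_C\,\re\xi_A$ on all charges. Varying $\theta_1$ in \eqref{half} and using $2v_2v_3\sin\varphi_1=\sqrt T$, we find $\nu_\pm=\mp\sqrt T/2$. Also $\langle\gamma_+,\gamma_-\rangle=-8\prod_A\sin\varphi_A$. Therefore
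\begin{equation}\label{sign2}
(\nu_+-\nu_-)\langle\gamma_+,\gamma_-\rangle>0\,.
\end{equation}

Let $\rho$ be the circumradius of the triangle and $\sigma=1+2\prod_A\cos\varphi_A>-1$. In appendix \ref{app} we determine $X$ and show that, for all real $m_\pm$,
\begin{multline}\label{poly}
\Delta(X+m_+\gamma_++m_-\gamma_-)=\frac{T^2}{16}-T\Big[m_+^2+m_-^2+2\sigma m_+m_-\\
+\frac{2m_+m_-(m_++m_-)}{\rho^2}+\frac{m_+^2m_-^2}{\rho^4}\Big]\,.
\end{multline}
Small variations of $X$ along $\gamma_+-\gamma_-$ are allowed in \eqref{main}, so maximality requires $\sigma\leq1$. In other words, the triangle is right or obtuse.

\subsection{When a single center dominates}

Let $\G\in\CB$. If $d\Delta_\G(\gamma)<0$ for some aligned 1/2 BPS charge $\gamma$, then emitting a small multiple of $\gamma$ raises the entropy.

Conversely, suppose some maximizer has $P\neq0$. If $P=\gamma$ has rank one, \eqref{quad} and \eqref{sign1} give $d\Delta_\G(\gamma)=-2\langle\gamma,X\rangle^2<0$. If it has rank two, say with $m_+\geq m_-$, then \eqref{poly} and $\sigma>-1$ give $d\Delta_\G(\gamma_+)<0$. Hence $\Sm(\G)=\Sigma(\G)$ if and only if
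\begin{equation}\label{crit}
2\det\CC(\G)+\re\sum_Ae^{i\theta_A}\frac{\partial\Delta}{\partial\xi_A}\geq0\qquad\text{whenever }\theta_1+\theta_2+\theta_3=0\,.
\end{equation}
For example, take $\xi_1=\xi_2=\xi_3=\xi$ real, so that $\Delta=(M+3\xi)(M-\xi)^3$. The black hole exists for $-1/3<\xi/M<1$, but it dominates only for $\xi/M\geq-2/7$.

Two particles are sometimes necessary. Take an obtuse triangle, the corresponding $X$, and $\G=X+m(\gamma_++\gamma_-)$ with $m$ small. Emitting both particles raises $\Delta$ by $2T(1+\sigma)m^2+O(m^3)$. By \eqref{quad}, emitting a multiple of one unit mass particle $\gamma$ helps only if $d\Delta_\G(\gamma)<0$, and then by at most $d\Delta_\G(\gamma)^2/4\langle\gamma,\G\rangle^2$. Since $\ell\geq0$ vanishes only at $\gamma_\pm$, such a $\gamma$ tends to $\gamma_\pm$ as $m\to0$. The best gain from one particle is therefore $T(1+\sigma)^2m^2+o(m^2)$, which is smaller because $\sigma<1$.

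\section{Bound states}

\subsection{The upper bound}\label{sec:flow}

We now display the dependence on $h$. Suppose that $h_\tau=h+\tau\G$ lies in $\CD$ for $0\leq\tau\leq\tau_*$, and that $\G\in\CP(h_{\tau_*})$. We claim that
\begin{equation}\label{mono}
\G\in\CP(h)\qquad\text{and}\qquad\Sm(\G,h)\geq\Sm(\G,h_{\tau_*})\,.
\end{equation}

First assume $\Sm(\G,h_{\tau_*})>0$. Consider the set of $\tau\in[0,\tau_*]$ at which \eqref{mono} holds with $h_\tau$ in place of $h$. It is closed, because the maximizers stay in a compact set and the constraints on them are closed. Suppose its least element $\tau_0$ is positive, and take a maximizing split $\G=X+\sum_j\gamma_j$ at $\tau_0$.

If there are no particles, then $\G\in\CB(h_\tau)$ for all nearby $\tau$, which contradicts the choice of $\tau_0$. Otherwise choose smooth curves $\gamma_j(\tau)$ of 1/2 BPS charges aligned with $h_\tau$, starting from the $\gamma_j$. This is possible because the duality group acts transitively on the rays of $\CD$. The remainder $X(\tau)=\G-\sum_j\gamma_j(\tau)$ lies in $\CB(h_\tau)$ for $\tau$ near $\tau_0$.

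Differentiating $\langle h_\tau,\gamma_j(\tau)\rangle=0$ gives $\langle h_\tau,\dot\gamma_j\rangle=\langle\gamma_j,\G\rangle$. By \eqref{lag}, and up to a positive factor from the normalization of $h_{\tau_0}$,
\begin{align}
\frac{d\Sigma(X)}{d\tau}\Big|_{\tau_0}&=-\sum_j\nu_j\langle\gamma_j,\G\rangle\nonumber\\
&=-\sum_j\nu_j\langle\gamma_j,X\rangle-\sum_{i<j}(\nu_i-\nu_j)\langle\gamma_i,\gamma_j\rangle\,.
\end{align}
This is negative by \eqref{sign1} and \eqref{sign2}. The entropy is thus larger just below $\tau_0$, again a contradiction. So $\tau_0=0$.

If $\Sm(\G,h_{\tau_*})=0$, apply this result to $\G_\epsilon=\G+\epsilon h_{\tau_*}$ and the segment $h_{\tau_*}-s\G_\epsilon$, $0\leq s\leq\tau_*$. For small $\epsilon>0$ the segment lies in $\CD$, and $\CC(\G_\epsilon)>0$ at $h_{\tau_*}$. Letting $\epsilon\to0$ gives $\G\in\CP(h)$. This proves \eqref{mono}.

We can now work up a flow tree from its leaves. At a leaf, the charge lies in $\CP$ and $\Sigma\leq\Sm$. Two properties are then preserved at each split by \eqref{super}, and along each segment by \eqref{mono}: the charge lies in $\CP$, and the entropy of the subtree is at most $\pi\Sm$. Hence every tree has $\CC(\G)\geq0$ and entropy at most $\pi\Sm(\G)$. By section \ref{sec:trees}, so does every regular two-centered solution. Conversely, if $\CC(\G)\geq0$, a maximizing split is itself a tree with $\tau_*=0$. This establishes \eqref{main}.

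\subsection{Regular solutions}\label{sec:reg}

The maximizing split sits on a wall of marginal stability. We now show that it is a limit of true bound states with the same total charge and the same asymptotic moduli.

Take any split $\G=X+\gamma_1+\dots+\gamma_r$ with $X\in\CB$ and the $\gamma_j$ aligned and 1/2 BPS. For a particle $\gamma$ of mass $m$, \eqref{Dxi} gives
\begin{equation}\label{thick}
\Delta(\gamma+\epsilon h)=\epsilon^3(4m+\epsilon)\,.
\end{equation}
For small $\epsilon>0$, the charges $X_0=X-r\epsilon h$ and $X_j=\gamma_j+\epsilon h$ therefore all lie in $\CB$. Their total entropy tends to $\pi\Sigma(X)$ as $\epsilon\to0$.

Fix $\epsilon$ and distinct points $\vec y_i$. Place charges $\G_i=X_i+t_i\tilde h$ at $\vec x_i=\vec y_i/\delta$. The integrability conditions \eqref{int} become
\begin{equation}
2t_i=\delta\sum_{j\neq i}\frac{\langle\G_i,\G_j\rangle}{|\vec y_i-\vec y_j|}\,.
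\end{equation}
They are linear in the $t_i$, and for small $\delta$ they have a unique solution $t_i=O(\delta)$. Summing over $i$ gives $\sum_it_i=0$, so the total charge is still $\G$.

At a point whose nearest center is $\vec x_i$, the vector $H/(1+1/r_i)$ is within $O(\delta)$ of the segment from $h$ to $X_i$. By \eqref{B} this segment is a compact subset of $\CD$. So for small $\delta$ the solution is regular, and $\Sigma(H)$ has a positive lower bound independent of $\delta$.

Using \eqref{int}, we can write $\omega=\sum_{i<j}\langle\G_i,\G_j\rangle\,\omega_{ij}$. Here $\omega_{ij}$ is the two-centered one-form, which in polar coordinates about $\vec x_i$, with axis through $\vec x_j$, reads \cite{CS}
\begin{equation*}
\omega_{ij}=\frac1{r_{ij}}\Big(1-\frac{r_i+r_{ij}}{r_j}\Big)(1-\cos\theta)\,d\phi\,.
\end{equation*}
If $\vartheta$ is the angle that the two centers subtend at $\vec x$, its norm is
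\begin{equation}
|\omega_{ij}|=\frac{2\sin\vartheta}{r_{ij}(r_i+r_j+r_{ij})}\leq\frac1{r_{ij}^2}\,.
\end{equation}
Thus $|\omega|=O(\delta^2)$ uniformly, and there are no CTCs. Sending first $\delta$ and then $\epsilon$ to zero, the entropy of these solutions tends to $\pi\Sigma(X)$. For a maximizing split this is $S_{\max}$.

\paragraph{Quantized charges.} For a maximizing split all pairings $\langle\G_i,\G_j\rangle$ are nonzero, by \eqref{sign1} and \eqref{sign2}. The independent conditions \eqref{int} then have full rank as linear equations for the $1/r_{ij}$. If there are three centers, choose them non-collinear. Any small change of the $\G_i$ at fixed sum can now be compensated by a small change of the distances, and the estimates above survive. Moreover, $(\G_i,\vec x_i)\to\Lambda(\G_i,\vec x_i)$ maps solutions to solutions. So for integral $\G$ and large integer $\Lambda$, the charge $\Lambda\G$ is carried by regular solutions with integral constituents and entropy $(1-o(1))\Lambda^2S_{\max}$.

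\section{D0-D6 bound states}

\subsection{Where horizons exist}

Let $\G=(p^0,\vec0;\vec0,q_0)$. The duality $z^A\to-1/z^A$ allows us to take $p^0q_0>0$. Equation \eqref{det}, together with $\Delta=-(p^0q_0)^2$ and $q_0h^0=p^0h_0$, gives $\det\CC=-p^0q_0^2h^0$. Inserting $h^0=-2e^{K/2}\sin\alpha$,
\begin{equation}
\det\CC=\frac{(p^0q_0)^2\,\im(z^1z^2z^3)}{4M\,J^1J^2J^3}\,.
\end{equation}
Put $\psi=\sum_A\arg z^A\in(0,3\pi)$. The determinant is positive on the two connected regions $\psi<\pi$ and $\psi>2\pi$, and negative between them. At $\psi=\pi$ the D0 and D6 charges are aligned, so $\CC$ is a sum of two independent positive matrices of rank one. At $\psi=2\pi$ it is a difference of two such matrices. By continuity, $\CC>0$ for $\psi<\pi$, while $\CC$ is indefinite for $\psi>\pi$. The region $\psi\leq\pi$ is the one where the elementary D0-D6 bound state exists \cite{Witten,CS}.

For $\psi<\pi$, let $\lambda>0$ be the least eigenvalue of $\CC$. Then $\G-\lambda h$ lies on the boundary of $\CP$. It has rank two, since otherwise $\Delta(\G)>0$ by \eqref{thick}. Write it as $\gamma_1+\gamma_2$ with masses $m_1\geq m_2$, so that $m_1+m_2=M-\lambda$. The split $\G=X+\gamma_2$ with $X=\gamma_1+\lambda h$ has
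\begin{equation}
\Sigma(X)^2=\lambda^3(4m_1+\lambda)\geq\lambda^3(2M-\lambda)\,.
\end{equation}
Section \ref{sec:reg} turns this into regular two-centered solutions, without CTCs, in which both constituents are large black holes. Such solutions therefore exist at every point with $\psi<\pi$. None of them is on the list of \cite{CS}.

\subsection{A sharp bound}

Let $\Delta(\G)<0$ and $\CC(\G)>0$. A maximizer must then contain a particle. If it contains two, the triangle is not acute, and appendix \ref{app} gives $\Sm\leq M^2/4$.

If it contains one, use the frame \eqref{nf}. There $\Delta(\G)=n^2(4n^2-m^2)$, so $m>2|n|$. By \eqref{ms},
\begin{equation}\label{ratio}
\frac{\Sm}{M^2}=\frac{16n^2J^3}{(|nL|+m)^2}<\frac{16J^3}{(|L|+2)^2}\,.
\end{equation}
Write $J^2=3(\beta^2-1)$ with $\beta>1$, and $B^A=b+\eta_A$ with $\sum\eta_A=0$. The first equation in \eqref{ms} becomes $\sum\eta_A^2=6(b^2-\beta^2)$. This implies $|b|\geq\beta$ and $|\eta_1\eta_2\eta_3|\leq2(b^2-\beta^2)^{3/2}\leq2(|b|^3-\beta^3)$. Hence
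\begin{equation}
|L|=\big|2b^3+6b(\beta^2-1)-\eta_1\eta_2\eta_3\big|\geq8\beta^3-6\beta\,,
\end{equation}
with equality at $B^A=\beta$. Since $8\beta^3-6\beta+2=2(\beta+1)(2\beta-1)^2$, the right side of \eqref{ratio} is at most
\begin{equation}\label{cstar}
c_*=\max_{\beta>1}\frac{12\sqrt3\,(\beta-1)^{3/2}}{(\beta+1)^{1/2}(2\beta-1)^4}\approx0.344\,.
\end{equation}
The maximum is at the root $\beta=(1+\sqrt{17})/4$ of $2\beta^2-\beta-2$. As $c_*>1/4$, we conclude that
\begin{equation}\label{bound}
S_{\max}<c_*\,\pi M^2\qquad\text{for all }\Delta(\G)<0\,.
\end{equation}

To see that $c_*$ is optimal, take the split \eqref{nf} with $n>0$ and $B^A=\beta$ at this root, and let $m$ decrease to $2n$. The total charge has $\Delta<0$, so up to scale it is dual to any given D0-D6 charge \cite{CS}. The two-centered solutions of section \ref{sec:reg} then have $S/\pi M^2$ arbitrarily close to $c_*$.

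\section{Other symmetric models}

Consider a theory defined by a Euclidean Jordan algebra of rank three \cite{GST}. These are the four magic supergravities and the series with duality group ${\rm SL}(2,\mathbb R)\times{\rm SO}(2,k)$, $k\geq2$. They include the ${\rm SO}^*(12)$ truncation of ${\cal N}=8$ supergravity. The moduli and the D2 and D4 charges now take values in the algebra. We use two standard facts \cite{FK,BFGM}.
\begin{itemize}
\item[1.] The elements that are diagonal in a fixed Jordan frame form an STU model, to which the pairing, $\Delta$, $\CD$ and Freudenthal duality restrict. We call its dual images STU subtheories.
\item[2.] By polar decomposition of the matter charge, any charge lies together with $h$ in some STU subtheory. The $|\xi_A|$ are the singular values of the matter charge, and $\xi_1\xi_2\xi_3$ is its cubic norm.
\end{itemize}
In particular, neither the positivity of $\CC$ nor the STU value \eqref{main} depends on the choice of subtheory. We show that this value is the maximal entropy in the full theory.

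Let $\CP$ be the cone of sums of aligned 1/2 BPS charges. Its sections of fixed mass are compact, and by the second fact it contains the aligned charges of $\overline\CD$. Define $\Sm$ by maximizing $\Sigma(X)$ over $X\in\overline\CB$ with $\G-X\in\CP$. Section \ref{sec:one} uses only \eqref{F} and the degree of $\Delta$, so \eqref{super} still holds.

Let $X\in\CB$ be a maximizer, and let $\gamma$ be a 1/2 BPS summand of $\G-X$. As before, pass to a frame where $\gamma$ is a D0 charge and $X$ has $p^0=-n$ and $q=n\mathbf 1$. Equation \eqref{lag} forces $J\propto\mathbf1$. An automorphism of the algebra then diagonalizes $B$, and \eqref{ms} holds.

By \eqref{lag}, the charge $Y=\tilde X+\nu_\gamma h$ has no D6 or D4 component. Its D2 charge has eigenvalues proportional to $B^B+B^C$, with a nonzero coefficient. None of them vanishes: for instance, $B^1+B^2=0$ would make the left side of the first equation in \eqref{ms} equal to $-(B^1)^2$. At such a $Y$ the only nonzero derivative of $\Delta$ is the one with respect to $p^0$. So the symplectic gradient of $\Delta$ at $Y$ is a nonzero multiple of $\gamma$.

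It follows that $\gamma$ lies in every STU subtheory containing $X$ and $h$. The whole maximizing split therefore lies in one such subtheory, and $\Sm$ equals its STU value. Applying this to $\G+\epsilon h$ also shows that $\G\in\CP$ is equivalent to $\CC(\G)\geq0$. Finally, an attractor flow stays in any subtheory containing $\G$ and $h$, so \eqref{mono} carries over. Hence \eqref{main}, \eqref{crit}, \eqref{bound} and the structure of the maximizer hold in all these models.

\section{Discussion}

We have found the dominant flow tree for every charge and every point of moduli space. However many centers are allowed, the optimum has a single horizon. The remaining charge is carried by at most two particles, and criterion \eqref{crit} locates the onset of the entropy enigma exactly. For the D0-D6 system, the constituents with positive quartic invariant omitted in \cite{CS} occur throughout the interior of the stability region, and they carry all of the classical entropy.

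Two limitations remain. First, for general solutions with three or more centers, including scaling solutions, we have shown that $S_{\max}$ can be approached but not that it cannot be exceeded. A direct proof from regularity and the absence of CTCs would be a quantitative test of the split attractor flow conjecture. Second, $S_{\max}$ measures horizon area. The states it describes may cancel in a supersymmetric index, so it need not give the growth of one.

\appendix

\section{Triangle identities}\label{app}

Let $s_0=-(v_1+v_2+v_3)$ and $s_A=v_B+v_C-v_A$. The elementary symmetric functions of these four numbers are $0$, $-2\mu$, $-8v_1v_2v_3$ and $-T$. For a charge with real $\xi_A$, define
\begin{equation*}
x_0=M+\xi_1+\xi_2+\xi_3\,,\qquad x_A=M+\xi_A-\xi_B-\xi_C\,.
\end{equation*}
Then
\begin{equation*}
\Delta=x_0x_1x_2x_3\,,\qquad M=\frac14\sum_jx_j\,,\qquad v^\dagger\CC v=\frac14\sum_js_j^2x_j\,.
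\end{equation*}

\paragraph{The black hole.} Consider the charge with
\begin{equation}\label{Xtri}
x_j=\frac{T}{2s_j^2}\,.
\end{equation}
It lies in $\CB$, because the orthant $x_j>0$ is connected and contains $h$. It has $\Sigma=T/4$. Its gradient $d\Sigma$ equals $v^\dagger\CC v$ on real charges, and vanishes on imaginary ones by symmetry under complex conjugation. Its Freudenthal dual is therefore the $\tilde X$ of section \ref{sec:two}, so \eqref{Xtri} is $X$.

\paragraph{Proof of \eqref{poly}.} By the law of cosines, $\gamma_++\gamma_-$ has $x_j=T/(v_1v_2v_3s_j)$. Using $v_1v_2v_3=\rho\sqrt T$,
\begin{align}
\Delta\big(X+m(\gamma_++\gamma_-)\big)&=\frac{T^2}{16}\prod_j\Big(1+\frac{2ms_j}{v_1v_2v_3}\Big)\nonumber\\
&=\frac{T^2}{16}-T\Big[\frac{\mu m^2}{2\rho^2}+\frac{4m^3}{\rho^2}+\frac{m^4}{\rho^4}\Big]\,.\label{diag}
\end{align}
The left side of \eqref{poly} is symmetric in $m_\pm$ by complex conjugation, and has no linear terms because $\ell(\gamma_\pm)=0$. By \eqref{quad} it is quadratic in $m_+$, with leading coefficient $-(\kappa_0+\kappa_1m_-)^2$, where $\kappa_0=\langle\gamma_+,X\rangle$ and $\kappa_1=\langle\gamma_+,\gamma_-\rangle$. It is thus fixed by $\kappa_0$, $\kappa_1$ and the coefficient of $m_+m_-$.

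The quartic and cubic terms of \eqref{diag} give $\kappa_1^2=T/\rho^4$ and $\kappa_0\kappa_1=T/\rho^2$, so $\kappa_0^2=T$. The quadratic term gives
\begin{equation*}
1+\sigma=\frac{\mu}{4\rho^2}=\sum_A\sin^2\varphi_A=2+2\prod_A\cos\varphi_A\,,
\end{equation*}
which completes the proof.

\paragraph{The mass of $X$.} Suppose $\varphi_3\geq\pi/2$. Put $U=-s_0s_3=(v_1+v_2)^2-v_3^2$ and $W=s_1s_2=v_3^2-(v_1-v_2)^2$. Then $0<U\leq W$ and $T=UW$. Since $(v_1+v_2)^2\geq4v_1v_2=U+W$ and $v_3^2\geq W$, we have $s_0^2+s_3^2\geq2U+4W$. Also $s_1^{-2}+s_2^{-2}\geq2/W$. Therefore
\begin{equation}
\frac{M(X)}{\sqrt{\Sigma(X)}}=\frac{\sqrt T}{4}\sum_j\frac1{s_j^2}\geq\frac{\sqrt{UW}}4\Big(\frac2U+\frac2W+\frac{4W}{U^2}\Big)\geq2\,.
\end{equation}
As $M(\G)\geq M(X)$, a maximizer with two particles has $\Sm\leq M(\G)^2/4$.

\end{document}
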